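\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Total mean curvature and isoperimetry]{Mass, total mean curvature and isoperimetry without convexity in asymptotically flat $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almaraz and de Lima conjectured that certain large spheres in an asymptotically flat $3$-manifold of positive mass minimize the total mean curvature for their volume, or for their area, at least among suitably convex competitors. We prove the volume conjecture, with uniqueness, for competitors of arbitrary shape and topology, measured by the integral of the positive part of the mean curvature. For any decay rate $\tau>1/2$, and with no parity condition, the competitors need only contain a centered ball of any fixed fraction of their volume radius. Under a Schwarzschild asymptotics they need only contain a fixed compact set, and the ADM mass is then the largest limit of the corresponding deficit over all exhaustions. The main tool is a monotonicity property of the total mean curvature along hulls of prescribed mean curvature. We also show that the area conjecture is false in every asymptotically Schwarzschild manifold of positive mass, even among strictly convex competitors.
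\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ADM mass of an asymptotically flat $3$-manifold governs the behavior of its large isoperimetric regions. Bray \cite{Bray} showed that the centered spheres of Schwarzschild space are isoperimetric. Eichmair and Metzger \cite{EM} proved that, under a Schwarzschild asymptotics, the constant mean curvature spheres of Huisken--Yau \cite{HY} and Ye \cite{Ye} are the only large isoperimetric surfaces, and Chodosh, Eichmair, Shi and Yu \cite{CESY} treated general asymptotics. In the same spirit, the mass is the largest limit of Huisken's isoperimetric deficit over all exhaustions \cite{JL}.

Almaraz and de Lima \cite{AL} began the corresponding theory for the total mean curvature. They found that the deficits in Minkowski's two inequalities, which compare this quantity with the volume and with the area, converge to the mass along coordinate spheres. They also studied foliations by critical surfaces of the two constrained problems, and conjectured that the leaves are global minimizers, at least under some convexity assumption on the competitors. The purpose of this paper is to decide both conjectures. The one for the volume is true, and convexity is not needed. The one for the area is false.

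Convexity is a serious issue already in $\R^3$. The signed total mean curvature violates Minkowski's area inequality arbitrarily close to the round sphere \cite{DHMT,Gl,CEK}, so the second variation does not by itself give even local minimality. The inequality holds for star-shaped mean convex surfaces \cite{GL} and, by work of Huisken, for outward minimizing ones \cite{FS,AFM}. Very recently it was proved for the total absolute mean curvature of every closed embedded surface \cite{FM,LL,LW}. These last proofs depend on the linear structure of $\R^3$. In curved spaces, the sharp inequalities of Brendle--Hung--Wang \cite{BHW} and Wei \cite{Wei} carry a static potential as a weight and have umbilic extremals. A general asymptotically flat metric has no static potential, and the expected minimizers are not umbilic.

Our proof replaces a competitor by a larger one whose mean curvature has a definite positive lower bound. The new domain solves an obstacle problem with prescribed mean curvature. We show that passing to it increases the total mean curvature more slowly, per unit of volume, than moving outwards through the expected minimizers does (Proposition \ref{prop:hull}). Once the lower bound is available, the first variation formula bounds the total mean curvature from below by a functional which involves no curvature of the competitor, and a calibration completes the comparison (Proposition \ref{prop:local}). These two steps are the main contribution of the paper.

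The other ingredients adapt known ideas. The finite dimensional reduction follows \cite{Ye,Hu,BE,AL} and, in its use of the scalar curvature, Eichmair and Koerber \cite{EK}. The excess used in the calibration is the one of Fusco and Julin \cite{FJ}, and the spectral gap enters as in Fuglede \cite{Fu}. Thin tentacles are excluded by a lemma of Topping \cite{To}. The rough global estimates are perturbations of the monotonicity formula in \cite{BHW,Wei}.

Two questions remain open. For general decay rates we do not determine when it is enough to ask that the competitors contain a fixed compact set. Also, we do not identify the true minimizers of the area constrained problem.

The statements are collected in Section \ref{sec:statements}. Section \ref{sec:local} constructs the minimizers and proves the local comparison. The volume conjecture is proved in Sections \ref{sec:global} and \ref{sec:schw}, and the area conjecture is disproved in Section \ref{sec:area}. The estimates which use the inverse mean curvature flow are deferred to Appendix \ref{app:flow}.

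\section{Preliminaries and statements of the results}\label{sec:statements}

Let $(M,g)$ be a smooth connected Riemannian $3$-manifold which, outside a compact set, is diffeomorphic to the exterior of a ball in $\R^3$, with coordinates $x$. We write $f=O_k(|x|^{-a})$ if $\partial^jf=O(|x|^{-a-j})$ for $0\le j\le k$.

\begin{definition}
We call $(M,g)$ \emph{asymptotically flat} if, for some $\tau\in(1/2,1]$ and $\sigma\in(0,1]$,
\[
h:=g-\delta=O_5(|x|^{-\tau}),\qquad R_g=O_1(|x|^{-3-\sigma}),
\]
where $R_g$ is the scalar curvature. Its ADM mass $m$ is $1/16\pi$ times the flux at infinity of $U=\dv_\delta h-d\tr_\delta h$. We call it \emph{asymptotically Schwarzschild} (aS) of order $\sigma$ if
\[
g=w^4\delta+O_5(|x|^{-1-\sigma}),\qquad w=1+\frac{m}{2|x|}.
\]
\end{definition}

Up to the number of derivatives, the aS manifolds of \cite{AL} are those with $\sigma=1$. No sign is imposed on $R_g$.

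Let $B_d$ be the compact part of $M$ bounded by $\{|x|=d\}$, and fix a large $d_0$. A \emph{domain} is a bounded connected open set $\Omega\supset B_{d_0}$ whose boundary $\partial\Omega$ in the end is smooth. Since the core enters only through its volume, we may replace $B_{d_0/4}$ by a smooth ball of the same volume and assume that $M=\R^3$.

We denote by $\nu$, $A$ and $H=\tr A$ the outward unit normal, the shape operator and the mean curvature of a boundary, and set
\[
\cM(\Omega)=\int_{\partial\Omega}H^+,\qquad H^+=\max\{H,0\}.
\]
This is the total mean curvature when $\Omega$ is mean convex, and it never exceeds $\int_{\partial\Omega}|H|$. As in \cite{AL}, the first variation of $\int H$ under a normal speed $\phi$ is $2\int\widetilde K\phi$, where
\[
2\widetilde K=H^2-|A|^2-\Ric(\nu,\nu).
\]
To a volume $V$ we attach the radius $r=(3V/4\pi)^{1/3}$.

\begin{theorem}\label{thm:main}
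Let $(M,g)$ be asymptotically flat with $m>0$. For every large $V$ there is a domain $\Omega_V$ of volume $V$, bounded by a strictly convex sphere with constant $\widetilde K$, with the following properties.
\begin{enumerate}
\item As $V\to\infty$, the rescaled domains $r^{-1}\Omega_V$ converge in $C^{2,\alpha}$ to the unit ball centered at the origin, and
\begin{equation}\label{eq:profile}
\cM(\Omega_V)=8\pi r-12\pi m+o(1).
\end{equation}
\item Given $\theta\in(0,1)$, if $V$ is large enough then every domain $\Omega\supset B_{\theta r}$ of volume $V$ satisfies
\[
\cM(\Omega)\ge\cM(\Omega_V),
\]
with equality only if $\Omega=\Omega_V$.
\end{enumerate}
\end{theorem}

When the hypotheses of \cite{AL} also hold, the surfaces $\partial\Omega_V$ are the leaves with constant $\widetilde K$ found there; see Remark \ref{rem:leaves}. In the aS case we may also admit competitors which are far off center, or whose boundary passes at a bounded distance from the core.

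\begin{theorem}\label{thm:schw}
Let $(M,g)$ be aS with $m>0$. There are $d$ and $V_0$ such that, for every $V\ge V_0$, the domain $\Omega_V$ is the unique minimizer of $\cM$ among all domains of volume $V$ which contain $B_d$.
\end{theorem}

This is the analogue of the theorem of Eichmair and Metzger for the total mean curvature. It yields a formula for the mass which does not refer to coordinate spheres. Define
\[
J(\Omega)=\frac{32\pi}{3\cM(\Omega)^2}\left(\vol(\Omega)-\frac{\cM(\Omega)^3}{384\pi^2}\right).
\]
This is the deficit $J^{M;3,1}_r$ of \cite{AL}, with $\cM/8\pi$ in place of the coordinate radius.

\begin{corollary}
If $(M,g)$ is aS with $m>0$, then
\[
m=\max_{\{\Omega_j\}}\ \limsup_{j\to\infty}J(\Omega_j),
\]
the maximum being taken over all exhaustions of $M$ by domains.
\end{corollary}

\begin{proof}
If $\cM=8\pi\varrho$, then $J=2(r^3-\varrho^3)/9\varrho^2$. This is decreasing in $\varrho$, and it tends to $m$ when $\varrho=r-3m/2+o(1)$. Apply Theorem \ref{thm:schw} and \eqref{eq:profile}.
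\end{proof}

We now turn to the area constraint. For a closed surface $\Sigma$ put
\[
Q(\Sigma)=\int_\Sigma H-\sqrt{16\pi|\Sigma|}.
\]
Call a family of surfaces \emph{centered} if its members are normal graphs of functions $\phi$ over coordinate spheres of radius $r\to\infty$, with the centers and $|\phi|+r|\nabla\phi|+r^2|\nabla^2\phi|$ uniformly bounded. The leaves considered in \cite{AL} are of this form.

\begin{theorem}\label{thm:area}
Let $(M,g)$ be aS of order $1$ with $m>0$. Along any centered family,
\[
Q=-8\pi m+O(r^{-1}).
\]
On the other hand, there are $c,\theta_0>0$ such that, for every large $s$ and every $d\in[s^{2/3},\theta_0s]$, there is a strictly convex, outward minimizing sphere $\Sigma$ of area $4\pi s^2$ which encloses $B_{d/2}$ and satisfies
\[
Q(\Sigma)\le-8\pi m-c\,\frac{s}{d^2}.
\]
In particular, no large member of a centered family minimizes the total mean curvature among convex surfaces of the same area.
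\end{theorem}

The choice $d=s^{2/3}$ gains $cs^{-1/3}$. Taking $d$ to be a small multiple of $s$ shows that the failure persists among competitors of the kind allowed in Theorem \ref{thm:main}.

\begin{remark}
In exact Schwarzschild space the failure is already infinitesimal. The centered sphere of area radius $s>2m$ has $H=2f/s$ and $\widetilde K=(1-m/s)/s^2$, where $f=(1-2m/s)^{1/2}$. On first spherical harmonics, the linearizations of $\widetilde K$ and $H$ computed in \cite[Appendix B]{AL} are multiplication by $3mf/s^4$ and $6m/s^3$. With $\gamma=\widetilde K/H$, the linearization of $\widetilde K-\gamma H$ therefore has the eigenvalue
\[
\frac{3mf}{s^4}-\frac{1-m/s}{2sf}\cdot\frac{6m}{s^3}=-\frac{3m^2}{s^5f}<0.
\]
Hence these spheres are unstable under the area constraint, and the stability asserted in \cite{AL} for the condition $\widetilde K=\gamma H$ does not hold for them.
\end{remark}

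We close this section by recalling the \emph{hull} $\Omega^*$ of a domain, that is, the largest set of least perimeter containing $\Omega$. By \cite[Theorem 1.3 and (1.15)]{HI}, its boundary is $C^{1,1}$ and is minimal away from $\partial\Omega$. Almost everywhere on $\partial\Omega^*\cap\partial\Omega$ the two mean curvatures agree and are nonnegative. Thus
\begin{equation}\label{eq:hull0}
\int_{\partial\Omega^*}H\le\cM(\Omega).
\end{equation}
Both $\Omega^*$ and its complement are connected, so $\partial\Omega^*$ is connected. Comparison with $\Omega^*\cup B_\varrho$ gives
\begin{equation}\label{eq:growth}
|\partial\Omega^*\cap B_\varrho|\le C\varrho^2.
\end{equation}

\section{The critical spheres and a local comparison}\label{sec:local}

Fix $\theta\in(0,1)$ and let $\Xi=\{\xi\in\R^3:|\xi|\le1-\theta/2\}$. We rescale by $y=x/r$ and use the metric $g_r=r^{-2}g$. It is $O(r^{-\tau})$-close to $\delta$ in $C^5$ on $\{|y|\ge\theta/8\}$, and the prescribed volume becomes $4\pi/3$. We write $B(\xi,t)$ for Euclidean balls in the variable $y$.

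For $\xi\in\Xi$ and a small $v\in C^{2,\alpha}(S^2)$ orthogonal to the first spherical harmonics, consider the surface $\{\xi+(1+v(\omega))\omega:\omega\in S^2\}$. We seek $v$, $\lambda\in\R$ and $a\in\R^3$ such that it encloses the volume $4\pi/3$ and
\begin{equation}\label{eq:LS}
2\widetilde K=\lambda+a\cdot\omega.
\end{equation}
For the flat metric, the linearization at $(v,\lambda,a)=(0,2,0)$ is the isomorphism
\[
(\dot v,\dot\lambda,\dot a)\mapsto\Big(-2(\Delta+2)\dot v-\dot\lambda-\dot a\cdot\omega,\ \int_{S^2}\dot v\Big).
\]
By the implicit function theorem, for large $r$ there is a unique solution near $(0,2,0)$. Moreover $v$, $\lambda-2$, $a$ and their first two derivatives in $\xi$ are $O(r^{-\tau})$. We call the resulting surface $L_\xi$ and the region it bounds $D_\xi$. By elliptic regularity $L_\xi$ is smooth. Let $\Phi(\xi)=r\int_{L_\xi}H$ be its total mean curvature in the original scale.

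\begin{lemma}\label{lem:reduced}
As $r\to\infty$, $\Phi(\xi)=8\pi r-12\pi m+4\pi m|\xi|^2+o(1)$ in $C^2(\Xi)$.
\end{lemma}

\begin{proof}
Let $F(\xi,v)=\int H-2(\vol-4\pi/3)$, computed with $g_r$, so that $\Phi=rF(\xi,v(\xi))$. The Euclidean version of $F$ is independent of $\xi$ and has a critical point at $v=0$, with value $8\pi$. Hence $F(\xi,v(\xi))=F(\xi,0)+O(r^{-2\tau})$ in $C^2(\Xi)$.

Let $B$ be the ball $\{|x-r\xi|<r\}$ and $S=\partial B$. Linearizing in $h$, we get $\Phi=8\pi r+G+O(r^{1-2\tau})$ in $C^2(\Xi)$, where, in terms of Euclidean quantities,
\[
G(\xi)=-\frac12\int_SU(\nu)+\frac1{2r}\int_S\tr_Sh-\frac1{r^2}\int_B\tr h.
\]
Two integrations by parts give
\[
\int_B\big(r^2-|x-r\xi|^2\big)\dv U=2\int_BU(x-r\xi)=4\int_B\tr h-2r\int_S\tr_Sh,
\]
and therefore
\[
G(\xi)=-\frac14\int_B\Big(3-\Big|\frac xr-\xi\Big|^2\Big)\dv U.
\]
Now $\dv U=R_g+O_1(|x|^{-2-2\tau})$ and $\int_{\R^3}\dv U=16\pi m$. Split $\dv U$ with a cutoff function which equals $1$ on $B_{\theta r/8}$ and vanishes outside $B_{\theta r/4}$. The inner part contributes a quadratic polynomial in $\xi$, which converges to $-4\pi m(3-|\xi|^2)$. In the variable $y$, the outer part is a density which tends to zero in $C^1$, so its contribution tends to zero in $C^2(\Xi)$.
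\end{proof}

Since $m>0$, the function $\Phi$ is strictly convex for large $r$, and it has a unique minimum point $\xi_*$, which tends to $0$. Differentiating $\Phi$ and using \eqref{eq:LS} and the volume constraint, we obtain $\nabla\Phi=r(4\pi/3+o(1))a$, where $o(1)$ stands for a small matrix. Thus $\widetilde K$ is constant on $L_\xi$ if and only if $\xi=\xi_*$. We define $\Omega_V=rD_{\xi_*}$. This does not depend on $\theta$ for large $V$, and it has the properties in part (1) of Theorem \ref{thm:main}.

\begin{remark}\label{rem:leaves}
Any surface with constant $\widetilde K$ which, after rescaling, is $C^{2,\alpha}$-close to the centered unit sphere solves \eqref{eq:LS} with $a=0$ for some small $\xi$. It is therefore one of the surfaces $\partial\Omega_V$. This applies to the leaves in \cite{AL}.
\end{remark}

The next result compares these spheres with sets which are close to them only in the Hausdorff sense.

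\begin{proposition}\label{prop:local}
Let $r_j\to\infty$, $\eta_j\to0$ and $|\xi_\infty|\le1-\theta$. Let $K_j$ be sets with $C^{1,1}$ boundary such that
\[
B(\xi_\infty,1-\eta_j)\subset K_j\subset B(\xi_\infty,1+\eta_j).
\]
Suppose that, with respect to $g_{r_j}$, we have $H\ge1$ almost everywhere on $\partial K_j$ and $v_j:=\vol(K_j)-4\pi/3\ge0$. Then there are $\xi_j\to\xi_\infty$ such that, for large $j$,
\[
\int_{\partial K_j}H\ge\int_{L_{\xi_j}}H+\frac74v_j,
\]
with equality only if $v_j=0$ and $\partial K_j=L_{\xi_j}$.
\end{proposition}

\begin{proof}
\emph{Choice of the center.} For $\xi$ near $\xi_\infty$, use Fermi coordinates $(\omega,t)$ about $L_\xi$. Here $t$ is the signed distance to $L_\xi$ and $\omega\in S^2$ is the parameter of the nearest point. The continuous maps
\[
\xi\mapsto\int(\mathbf 1_{K_j}-\mathbf 1_{D_\xi})\,\omega\,d\!\vol
\]
converge uniformly near $\xi_\infty$ to a map of the form $\frac{4\pi}3(\xi_\infty-\xi)+o(|\xi-\xi_\infty|)$. By degree theory they have zeros $\xi_j\to\xi_\infty$. We drop the index $j$ and write $L=L_{\xi_j}$ and $D=D_{\xi_j}$. Then $\partial K\subset\{|t|<\eta\}$ for some $\eta=o(1)$, and
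\begin{equation}\label{eq:moments}
\int(\mathbf 1_K-\mathbf 1_D)\,d\!\vol=v,\qquad\int(\mathbf 1_K-\mathbf 1_D)\,\omega\,d\!\vol=0.
\end{equation}

\emph{Removing the curvature of $\partial K$.} Let $T=\nabla t$, and let $A_t$, $H_t$ and $\widetilde K_t$ refer to the level sets of $t$. Define $\beta\in[0,\pi]$ on $\partial K$ by $\cos\beta=\langle T,\nu\rangle$, and put
\[
\cE=\int_{\partial K}(1-\cos\beta),\qquad I=\int_{K\triangle D}|t|\,d\omega\,dt.
\]
The first variation formula and the bound $H\ge1$ give
\[
\int_{\partial K}H=\int_{\partial K}\dv_{\partial K}T+\int_{\partial K}H(1-\cos\beta)\ge\int_{\partial K}\dv_{\partial K}T+\cE.
\]
Both eigenvalues of $A_t$ are $1+o(1)$, and $\sin^2\beta\le2(1-\cos\beta)$. Hence
\[
\dv_{\partial K}T=H_t-A_t(\nu,\nu)\ge H_t\cos\beta-o(1)(1-\cos\beta),
\]
where $A_t=\nabla T$ annihilates $T$. The Riccati equation gives $\dv(H_tT)=2\widetilde K_t$. Together with \eqref{eq:LS}, it also gives $2\widetilde K_t=\lambda+a\cdot\omega-(4+o(1))t$. By the divergence theorem and \eqref{eq:moments},
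\begin{equation}\label{eq:firstorder}
\int_{\partial K}H-\int_LH\ge\lambda v-(4+o(1))I+(1-o(1))\cE.
\end{equation}

\emph{A Poincar\'e inequality.} We claim that
\begin{equation}\label{eq:poincare}
I\le\Big(\frac16+o(1)\Big)\cE+Cv^2.
\end{equation}
The metric has the form $dt^2+\gamma_t$, where $\gamma_t$ is $o(1)$-close to the round metric. Replacing it by the product metric on $S^2\times(-\eta,\eta)$ changes the integrand of $\cE$ pointwise by a factor $1+o(1)$. So we may prove \eqref{eq:poincare} in the product metric.

Set $u(\omega)=\int(\mathbf 1_K-\mathbf 1_D)\,dt$, so that $|u|\le\eta$. If the fiber over $\omega$ crosses $\partial K$ once, it contributes $u^2/2$ to $I$. Almost every other fiber contains a crossing with $\cos\beta<0$. These fibers therefore lie over a set of measure at most $\cE$, and
\begin{equation}\label{eq:I}
I\le\frac12\int_{S^2}u^2+\eta^2\cE.
\end{equation}
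Write $u=u_0+u_1$, where $u_0$ is the projection onto the spherical harmonics of degree at most one. If a fiber meets $K\triangle D$ in a set of length $\ell$, then it contributes at least $\ell^2/4$ to $I$. Since $d\!\vol=(1+o(1))\,d\omega\,dt$, it follows from \eqref{eq:moments} that
\begin{equation}\label{eq:low}
\int_{S^2}u_0^2\le Cv^2+o(1)I.
\end{equation}

Next solve $\Delta\psi=u_1$ on $S^2$ and let $\zeta=6\nabla\psi$. Elliptic estimates give $|\zeta|\le C\eta$. The first eigenvalue present in $u_1$ is at least $6$, so $\int|\zeta|^2\le6\int u_1^2$. The field $\zeta+\sqrt{1-|\zeta|^2}\,\partial_t$ has unit length, whence
\[
1-\cos\beta\ge\langle\zeta,\nu\rangle-\big(1-\sqrt{1-|\zeta|^2}\big)\cos\beta.
\]
Integrating over $\partial K$ and applying the divergence theorem to each term on the right, we find
\[
\cE\ge\int_{S^2}u\dv\zeta-\int_{S^2}\big(1-\sqrt{1-|\zeta|^2}\big)\ge(3-o(1))\int_{S^2}u_1^2.
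\]
With \eqref{eq:I} and \eqref{eq:low}, this proves \eqref{eq:poincare}.

Since $\lambda\to2$ and $v\to0$, inequalities \eqref{eq:firstorder} and \eqref{eq:poincare} give
\[
\int_{\partial K}H-\int_LH\ge(2-o(1))v+\Big(\frac13-o(1)\Big)\cE.
\]
If equality holds in the proposition, then $v=\cE=0$, and so $I=0$ by \eqref{eq:poincare}.
\end{proof}

\section{Minimality without convexity: the proof of Theorem \ref{thm:main}}\label{sec:global}

We first show how to arrange the hypothesis $H\ge1$ at a controlled cost. The following result holds for any smooth metric.

\begin{proposition}\label{prop:hull}
Let $\Omega$ be a domain with $\Omega^*\Subset B'\Subset B''$, where $B'$ and $B''$ are smooth and bounded. Assume that $\overline{B''}\setminus B'$ is foliated by closed surfaces with $H>1$, running from $\partial B'$ to $\partial B''$, and that $\Ric\ge-1/4$ on $B''\setminus\Omega^*$. Then there is a set $K$ with $C^{1,1}$ boundary such that $\Omega^*\subset K\subset\overline{B'}$, $H\ge1$ almost everywhere on $\partial K$, and
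\begin{equation}\label{eq:hull}
\int_{\partial K}H-\vol(K)\le\int_{\partial\Omega^*}H-\vol(\Omega^*).
\end{equation}
\end{proposition}

\begin{proof}
For $\mu\in[0,1]$, call $K$ a \emph{$\mu$-hull} if it minimizes $|\partial K|-\mu\vol(K)$ among sets of finite perimeter with $\Omega\subset K\subset B''$. Such sets exist, and $\Omega^*$ is a $0$-hull. The unit normal of the foliation has divergence greater than $\mu$, so intersecting with $B'$ would lower the functional unless $K\subset\overline{B'}$. The outer constraint is therefore inactive. By the submodularity of perimeter, every $\mu$-hull is contained in every $\mu'$-hull if $\mu<\mu'$.

We use the standard regularity theory of the obstacle problem \cite{BK,HI,Ma}. The boundary of a $\mu$-hull is $C^{1,1}$. It has $H=\mu$ off the contact set $\mathcal C(K)=\partial K\cap\partial\Omega$, and $H=H_{\partial\Omega}\ge\mu$ almost everywhere on $\mathcal C(K)$. In particular $H$ is bounded, uniformly in $\mu$ and $K$. The hulls are uniformly almost minimizing, so the pairs $(\mu,K)$ form a compact family for $C^1$ convergence of the boundaries. The function $\int_{\partial K}H$ is continuous on this family, as one sees from the first variation formula with a smooth vector field uniformly close to the normal of the limit.

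Among the pairs for which $K\supset\Omega^*$ and \eqref{eq:hull} holds, choose one with $\mu$ maximal. It suffices to prove that $\mu=1$. If not, take $\mu_i\downarrow\mu$ and $\mu_i$-hulls $K_i$. These decrease to a $\mu$-hull $K'\supset K$. We show that $K'$, and then $K_i$ for large $i$, satisfy \eqref{eq:hull}, which is a contradiction.

\emph{From $K$ to $K'$.} For any $\mu$-hull,
\[
\int_{\partial K}H=\mu|\partial K|+\int_{\mathcal C(K)}(H_{\partial\Omega}-\mu).
\]
Since $\Omega\subset K\subset K'$, we have $\mathcal C(K')\subset\mathcal C(K)$. Both sets minimize the same functional, so $|\partial K'|-|\partial K|=\mu\vol(K'\setminus K)$. Therefore
\[
\int_{\partial K'}H-\int_{\partial K}H\le\mu^2\vol(K'\setminus K)\le\vol(K'\setminus K),
\]
and $K'$ satisfies \eqref{eq:hull}.

\emph{From $K'$ to $K_i$.} In this step constants may depend on $K'$, and $o(1)$ refers to $i\to\infty$. Let $t$ be the signed distance to $\partial K'$ and $T=\nabla t$. This field is Lipschitz near $\partial K'$. Along almost every normal geodesic, the quantities $A_t$ and $H_t$ of the level sets are defined, are uniformly bounded, and satisfy the Riccati equation. Let $H'\ge\mu$ be the value of $H_t$ at the foot of that geodesic.

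For large $i$, the surface $\partial K_i$ is a graph over $\partial K'$ with $0\le t\le o(1)$ and $\cos\beta:=\langle T,\nu\rangle\ge0$. Put
\[
Z=K_i\setminus K',\qquad z=\vol(Z),\qquad\cE=\int_{\partial K_i}(1-\cos\beta).
\]
We have $\dv_{\partial K_i}T=H_t\cos\beta+O(1-\cos\beta)$. Integration along the normal geodesics shows that
\begin{equation}\label{eq:lines}
\int_{\partial K_i}P\cos\beta-\int_{\partial K'}P=\int_Z(\partial_tP+H_tP)
\end{equation}
whenever $P$ is bounded and uniformly Lipschitz along them.

Wherever $t>0$, the surface $\partial K_i$ is off the obstacle and has $H=\mu_i$. The first variation formula for the field $tT$ thus reads
\[
\int_{\partial K_i}\sin^2\beta+\int_{\partial K_i}t(H_t-\mu_i)\cos\beta=o(1)\cE.
\]
By \eqref{eq:lines}, the second integral equals $\int_Z(H'-\mu)+o(1)z$. Since $\sin^2\beta\ge1-\cos\beta$ and $H'\ge\mu$, we conclude that
\begin{equation}\label{eq:small}
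\cE=o(1)z,\qquad\int_Z(H'-\mu)=o(1)z.
\end{equation}
Now apply the first variation formula to $T$, and \eqref{eq:lines} to $P=H_t$:
\begin{align*}
\int_{\partial K_i}H-\int_{\partial K'}H&=\int_Z\big(H_t^2-|A_t|^2-\Ric(T,T)\big)+O(\cE)\\
&\le\int_Z\Big(\frac{(H')^2}2+\frac14+o(1)\Big)+O(\cE).
\end{align*}
As $(H')^2\le\mu^2+C(H'-\mu)$, it follows from \eqref{eq:small} that the right-hand side is at most $(3/4+o(1))z$. Hence $K_i$ satisfies \eqref{eq:hull} for large $i$.
\end{proof}

To apply this we must know that good competitors are almost round. We use the following two estimates, which are proved in Appendix \ref{app:flow}.

\begin{proposition}\label{prop:flow}
Let $(M,g)$ be asymptotically flat, let $\Omega\supset B_d$ be a domain with $d\ge d_0$, and write $|\partial\Omega^*|=4\pi s^2$. Then
\begin{equation}\label{eq:rough}
\int_{\partial\Omega^*}H\ge8\pi s-Cs^{1/2}.
\end{equation}
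If $(M,g)$ is aS with $m>0$ and $f=(2|x|-m)/(2|x|+m)$, then
\begin{equation}\label{eq:weighted}
\int_{\partial\Omega^*}fH\ge8\pi(s-2m)-Cd^{-\sigma}.
\end{equation}
The constant $C$ depends only on $g$.
\end{proposition}

\begin{lemma}\label{lem:round}
Let $\Omega_j$ be domains with volume radii $r_j\to\infty$ and $\cM(\Omega_j)\le8\pi r_j+o(r_j)$. Put $K_j=r_j^{-1}\Omega_j^*$. After passing to a subsequence, there are $\xi_\infty$ with $|\xi_\infty|\le1$ and $\eta_j\to0$ such that
\[
B(\xi_\infty,1-\eta_j)\subset K_j\subset B(\xi_\infty,1+\eta_j).
\]
Moreover, the area measures of $\partial K_j$ converge to that of $S=\partial B(\xi_\infty,1)$. For every smooth $\varphi\ge0$ with compact support away from the origin, computing with $g_{r_j}$,
\begin{equation}\label{eq:liminf}
\liminf_{j\to\infty}\int_{\partial K_j}\varphi H\ge2\int_S\varphi.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:hull0} and \eqref{eq:rough}, $|\partial K_j|\le4\pi+o(1)$, while $\vol(K_j)\ge4\pi/3$. By \eqref{eq:growth} and the decay of $h$, the same bounds hold up to $o(1)$ for the Euclidean area and volume. The stability of the isoperimetric inequality \cite{FMP} shows that, after translations, $K_j$ converges in $L^1$ to a unit ball, and the perimeters converge. By Reshetnyak's continuity theorem \cite{Ma}, the boundaries converge as varifolds to its boundary $S$.

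We work in the translated coordinates. The image of the origin either converges or escapes to infinity, and away from it the metrics converge to $\delta$. Let $T$ be a smooth extension of the normal of $S$ of length at most one. Since $H\ge0$,
\[
(1+o(1))\int_{\partial K_j}\varphi H\ge\int_{\partial K_j}\dv_{\partial K_j}(\varphi T)\longrightarrow2\int_S\varphi,
\]
which is \eqref{eq:liminf}. As $\int_{\partial K_j}H\le8\pi+o(1)$, both the area and the integral of $H$ tend to zero outside any neighborhood of $S$.

Suppose that, along a subsequence, $\partial K_j$ has a point at distance at least $\eta>0$ from $S$. Choose a compact interval $\mathcal I\subset(0,\eta)$ of positive length such that the set $\{\operatorname{dist}(\cdot,S)\in\mathcal I\}$ stays away from the image of the origin. Since $\partial K_j$ is connected, for each $t\in\mathcal I$ it has a point $y_t$ at distance $t$ from $S$.

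Fix a small $\varrho_0$, and let $\mathcal A(\varrho)$ and $\mathcal H(\varrho)$ be the area and the integral of $H$ over $\partial K_j\cap B(y_t,\varrho)$. The Sobolev inequality of \cite{HS} gives $\sqrt{\mathcal A}\le C(\mathcal A'+\mathcal H)$ for almost every $\varrho\le\varrho_0$. As in \cite[Lemma 1.2]{To}, integrating this inequality yields a constant $c>0$ with the following property: if $\mathcal H(\varrho)\le c\varrho$ for all $\varrho\le\varrho_0$, then $\mathcal A(\varrho_0)\ge c\varrho_0^2$. The latter is impossible for large $j$. So each $y_t$ is the center of a ball of some radius $\varrho_t\le\varrho_0$ with $\mathcal H(\varrho_t)>c\varrho_t$. By Vitali's lemma there is a disjoint subfamily whose radii sum to at least $|\mathcal I|/10$. The integral of $H$ away from $S$ is then bounded below, a contradiction.

This proves the inclusions. Since $K_j$ contains the origin, the translations were bounded and $|\xi_\infty|\le1$.
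\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only part (2) remains. If it fails, there are $V_j\to\infty$ and domains $\Omega_j\supset B_{\theta r_j}$ of volume $V_j$ such that
\begin{equation}\label{eq:contra}
\Omega_j\ne\Omega_{V_j},\qquad\cM(\Omega_j)\le\cM(\Omega_{V_j}).
\end{equation}
By \eqref{eq:profile}, Lemma \ref{lem:round} applies, and necessarily $|\xi_\infty|\le1-\theta$. From now on we use only this bound and \eqref{eq:contra}.

Pass to the metric $g_{r_j}$, and let $B'=B(\xi_\infty,1+2\eta_j)$ and $B''=B(\xi_\infty,3/2)$. Outside the rescaled hull, the metric converges to $\delta$. The concentric spheres between $B'$ and $B''$ thus have $H\ge4/3-o(1)$, and the Ricci curvature tends to zero. Proposition \ref{prop:hull} provides sets $K_j\supset r_j^{-1}\Omega_j^*$ which satisfy the hypotheses of Proposition \ref{prop:local}. With $v_j=\vol(K_j)-4\pi/3$, the two propositions and \eqref{eq:hull0} give
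\[
\frac{\cM(\Omega_j)}{r_j}\ge\int_{\partial K_j}H-v_j\ge\frac{\Phi(\xi_j)}{r_j}+\frac34v_j\ge\frac{\Phi(\xi_*)}{r_j}=\frac{\cM(\Omega_{V_j})}{r_j}.
\]
By \eqref{eq:contra}, equality holds throughout. Hence $v_j=0$, $\xi_j=\xi_*$ and $\partial K_j=L_{\xi_*}$. So $\Omega_j$ is a smooth subdomain of $\Omega_{V_j}$ with the same volume, and $\Omega_j=\Omega_{V_j}$. This contradicts \eqref{eq:contra}.
\end{proof}

\section{Centering the competitors: the proof of Theorem \ref{thm:schw}}\label{sec:schw}

Let $C$ be the constant in \eqref{eq:weighted}, and fix $d\ge d_0$ with $Cd^{-\sigma}\le\pi m$. Suppose that domains $\Omega_j\supset B_d$ with volumes $V_j\to\infty$ satisfy \eqref{eq:contra}, and let $\xi_\infty$ be given by Lemma \ref{lem:round}. By the preceding proof, it suffices to show that $|\xi_\infty|\le1/2$. We write $\xi=\xi_\infty$, omit the index $j$, and return to the original scale.

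Let $4\pi s^2$ be the area of $\partial\Omega^*$, and let $r_0$ be the Euclidean volume radius of $\Omega^*$. By Lemma \ref{lem:round}, $s/r$ and $r_0/r$ tend to $1$. For $|\xi|\le1$, Newton's formulae give
\[
\int_{\partial B(\xi,1)}\frac1{|y|}=4\pi,\qquad\int_{B(\xi,1)}\frac1{|y|}=2\pi\Big(1-\frac{|\xi|^2}3\Big).
\]
The area and volume elements of $g$ are the Euclidean ones multiplied by
\[
1+\frac{2m}{|x|}+O(|x|^{-1-\sigma})\qquad\text{and}\qquad1+\frac{3m}{|x|}+O(|x|^{-1-\sigma}),
\]
respectively. By \eqref{eq:growth}, the remainders contribute $o(r)$ to the area and $o(r^2)$ to the volume. Lemma \ref{lem:round} and the Euclidean isoperimetric inequality now yield
\[
4\pi s^2\ge4\pi r_0^2+8\pi mr-o(r),\qquad\frac{4\pi}3r^3\le\frac{4\pi}3r_0^3+2\pi m(3-|\xi|^2)r^2+o(r^2).
\]
Eliminating $r_0$, we obtain
\begin{equation}\label{eq:radii}
s\ge r-\frac m2+\frac m2|\xi|^2-o(1).
\end{equation}

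Next, $1-f=m/(w|x|)$ is positive, and $H\ge0$ on $\partial\Omega^*$. Applying \eqref{eq:liminf} to cutoffs of $1/|y|$, we find that
\[
\int_{\partial\Omega^*}(1-f)H\ge8\pi m-o(1).
\]
Adding this to \eqref{eq:weighted} and using \eqref{eq:hull0} and \eqref{eq:radii}, we arrive at
\[
\cM(\Omega)\ge8\pi r-12\pi m+4\pi m|\xi|^2-\pi m-o(1).
\]
Comparison with \eqref{eq:profile} and \eqref{eq:contra} gives $|\xi|\le1/2$, as required. \qed

\section{The area constraint: the proof of Theorem \ref{thm:area}}\label{sec:area}

In this section a subscript $0$ marks Euclidean quantities. Let $\Sigma$ be a closed surface whose Euclidean principal curvatures lie between $1/2r$ and $2/r$, and which encloses $B_{d/2}$, where $1\ll d\le r$. Write $|\Sigma|_0=4\pi s_0^2$. By convexity $|\Sigma\cap B_\varrho|_0\le4\pi\varrho^2$, and hence
\[
\int_\Sigma|x|^{-1}=O(r),\qquad\frac1r\int_\Sigma|x|^{-2}+\int_\Sigma|x|^{-3}=O(d^{-1}).
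\]
For the metric $w^4\delta$, the mean curvature times the area element is $w^2H_0+4w\partial_\nu w$ times the Euclidean area element. The flux of $w$ through $\Sigma$ is $-2\pi m$. Expanding the total mean curvature and the area, with errors controlled by the integrals above, we get
\begin{equation}\label{eq:Q}
Q(\Sigma)=-8\pi m+Q_0(\Sigma)+m\int_\Sigma\Big(H_0-\frac2{s_0}\Big)\frac1{|x|}+O(d^{-1}).
\end{equation}
The first variation of $Q_0$ vanishes at a round sphere. So, if $\Sigma$ is the normal graph of $\phi$ over a sphere of radius $r$, and $|\phi|/r+|\nabla\phi|+r|\nabla^2\phi|$ is small, then
\begin{equation}\label{eq:Q0}
|Q_0(\Sigma)|\le C\int\big(r^{-1}|\nabla\phi|^2+r^{-3}\phi^2\big).
\end{equation}
For a centered family we may take $d=r$. Then $Q_0=O(r^{-1})$ and $H_0-2/s_0=O(r^{-2})$, which proves the first assertion.

For the second, we flatten a sphere which passes close to the core. Let $k(z)=(1+|z|^2)^{-1/2}$ on $\R^2$, so that $\Delta k<0$ on the unit disk. Fix a nonzero smooth function $b\le0$ supported in that disk. Then
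\[
\kappa:=\int_{\R^2}k\,\Delta b=\int_{\R^2}b\,\Delta k>0.
\]
Let $r\in[s/2,2s]$, and take the sphere of radius $r$ whose highest point is $(0,0,d)$. Let $\Sigma$ be the normal graph over it of the function
\[
\phi=\frac{\varepsilon r}{d}\,b(z),\qquad z=\frac{(x_1,x_2)}d,
\]
on the upper hemisphere, extended by zero. Here $\varepsilon>0$ is a small constant. Since $d^3\ge s^2$, we have $r|\nabla^2\phi|\le C\varepsilon r^2/d^3\le C\varepsilon$. Thus \eqref{eq:Q} and \eqref{eq:Q0} apply, and
\[
|Q_0(\Sigma)|\le C\varepsilon^2\frac r{d^2},\qquad s_0-r=O\Big(\frac{\varepsilon d}r\Big).
\]
On the support of $\phi$,
\[
\frac1{|x|}=\frac{k(z)+O(d/r)}d,\qquad H_0-\frac2r=-\frac{\varepsilon r}{d^3}\big(\Delta b(z)+O(d^2/r^2)\big),
\]
and elsewhere $H_0=2/r$. Substituting in \eqref{eq:Q}, we find
\[
Q(\Sigma)\le-8\pi m-(m\kappa\varepsilon-C\varepsilon^2)\frac r{d^2}+\frac Cd.
\]
Choosing first $\varepsilon$ and then $\theta_0$ small gives the stated bound. The area of $\Sigma$ depends continuously on $r$ and equals $4\pi r^2(1+o(1))$, so some $r\in[s/2,2s]$ gives the area $4\pi s^2$.

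Finally, the Euclidean parallel surface at distance $t\ge0$ outside $\Sigma$ has principal curvatures comparable to $1/(r+t)$, and it lies in $\{|x|\ge d/2+t\}$. Passing to $g$ changes them by a factor $1+o(1)$ and by a term $O((d+t)^{-2})$. This term is $o(1/(r+t))$ because $d^2\ge s^{4/3}$. All these surfaces are therefore strictly convex for $g$. They foliate the exterior of $\Sigma$, so $\Sigma$ is outward minimizing. \qed

\appendix

\section{The proof of Proposition \ref{prop:flow}}\label{app:flow}

The argument is that of \cite{BHW,Wei}, with the failure of the static equation kept as an error term. We carry it out on the elliptic regularization of the flow. Let $f$ be either $1$ or the function in \eqref{eq:weighted}, and set
\[
\mathcal S=(\Delta f)g-\nabla^2f+f\Ric.
\]

Let $E\supset B_{d/2}$ be a smooth bounded open set with connected boundary, and write $|\partial E^*|=4\pi s_E^2$. Let $u\ge0$ be the proper weak solution of the inverse mean curvature flow starting from $E$, and let $E_t=E\cup\{u<t\}$. We use the following results of Huisken and Ilmanen \cite[Lemma 1.6, Section 3, Lemmas 4.2 and 7.1]{HI}.
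\begin{enumerate}
\item For $t>0$, the set $E_t$ is outward minimizing, its boundary is connected, and $|\partial E_t|=4\pi s_E^2e^t$.
\item There are constants $T_\varrho\to\infty$ such that $u(\varrho y)-T_\varrho\to2\log|y|$ locally uniformly in $\R^3\setminus\{0\}$ as $\varrho\to\infty$.
\item Along a sequence $\epsilon\to0$, $u$ is the locally uniform limit of smooth functions $u_\epsilon\ge-\epsilon$, defined on regions exhausting the exterior of $E$, which vanish on $\partial E$ and solve
\[
\dv N=W,\qquad W=\sqrt{\epsilon^2+|\nabla u_\epsilon|^2},\qquad N=\nabla u_\epsilon/W.
\]
Their gradients are locally uniformly bounded up to $\partial E$. For each $T$, the sets $\{u_\epsilon\le T\}$ eventually lie in a fixed compact set.
\end{enumerate}

\emph{A pointwise inequality.} Put $b=\epsilon/W$ and $q=\langle\nabla_NN,N\rangle$. Then $|N|^2=1-b^2$ and $Wq=-\epsilon N(b)$. Let $\Pi=\mathrm{Id}-N\otimes N$. The endomorphism $\nabla N=\Pi\nabla^2u_\epsilon/W$ is conjugate to the symmetric endomorphism $\hat A=\Pi^{1/2}(\nabla^2u_\epsilon/W)\Pi^{1/2}$. We have $\langle\hat A,\Pi\rangle=W-q$ and $|\Pi|^2=2+b^4$. Expanding $|\hat A-\frac W2\Pi|^2\ge0$, we get
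\begin{equation}\label{eq:trace}
W^2-\tr\big((\nabla N)^2\big)\le Wq+\frac{W^2}2+\frac{\epsilon^2}4.
\end{equation}
Consider the vector field
\[
Y=f(WN-\nabla_NN)+\langle\nabla f,N\rangle N-\nabla f.
\]
On $\partial E$ write $N=c\nu$, with $|c|<1$. A direct computation using the Ricci identity gives
\begin{align*}
\dv Y&=f\big(W^2-\tr((\nabla N)^2)\big)+2\langle\nabla f,\nabla u_\epsilon\rangle-\mathcal S(N,N)-b^2\Delta f,\\
\langle Y,\nabla u_\epsilon\rangle&=f(|\nabla u_\epsilon|^2-Wq)-b^2\langle\nabla f,\nabla u_\epsilon\rangle,\\
\langle Y,\nu\rangle&=fc^2H-(1-c^2)\partial_\nu f\qquad\text{on }\partial E.
\end{align*}

\emph{Integration.} Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $T>0$ put $\chi(t)=e^{-t/2}\zeta(t-T)$. We apply the divergence theorem to $\chi(u_\epsilon)Y$ outside $E$ and use \eqref{eq:trace}.

The terms containing $Wq$ have the form $\epsilon\int P\,N(b)$, where $P$ is uniformly Lipschitz and supported in a fixed compact set. Since $b\le1$ and $\dv N$ is locally bounded, an integration by parts shows that they are $O(\epsilon)$. Also $b^2|\nabla u_\epsilon|\le\epsilon$. The coefficient of $f|\nabla u_\epsilon|^2$ is $-\chi'-\chi/2\ge0$, so this term is lower semicontinuous. We obtain
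\begin{multline}\label{eq:integrated}
\liminf_{\epsilon\to0}\int_{\partial E}\langle Y,\nu\rangle\ge\int fe^{-u/2}|\zeta'(u-T)|\,|\nabla u|^2\\
-2\int_0^\infty\chi(t)\int_{\partial E_t}\partial_\nu f\,dt-\int_{M\setminus E}e^{-u/2}\big(|\mathcal S|+|\Delta f|\big),
\end{multline}
where the coarea formula was used in the second term.

Take $T=T_\varrho$ and let $\varrho\to\infty$. By (2) and lower semicontinuity, the first term on the right is at least $(8\pi-o(1))\varrho e^{-T/2}$. By (1) and (2), the outward minimizing set $E_T$ lies in $B_{(1+o(1))\varrho}$, so that $s_Ee^{T/2}\le(1+o(1))\varrho$. The first term is thus at least $8\pi s_E-o(1)$.

\emph{The boundary term.} Apply the divergence theorem to $\chi_1(u_\epsilon)N$, where $\chi_1(t)=e^{-t}\zeta(t-1)$. Since $-\chi_1'-\chi_1\ge0$, lower semicontinuity and (1) give
\[
\liminf_{\epsilon\to0}\int_{\partial E}c\ge\int_0^\infty(-\chi_1'-\chi_1)\,|\partial E_t|\,dt=|\partial E^*|.
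\]
As $1-c^2\le2(1-c)$, the left-hand side of \eqref{eq:integrated} is at most
\[
\int_{\partial E}fH^++C\big(|\partial E|-|\partial E^*|\big).
\]

\emph{The error terms.} If $f=1$, the flux term vanishes and $|\mathcal S|\le C|x|^{-5/2}$. The isoperimetric inequality and (1) give $\vol(E_t)\le C(s_Ee^{t/2})^3$, and hence
\[
\int_{E_t\setminus E}|\mathcal S|\le C\vol(E_t)^{1/6}\le Cs_E^{1/2}e^{t/4}.
\]
Integrating against $\frac12e^{-t/2}dt$ bounds the last term in \eqref{eq:integrated} by $Cs_E^{1/2}$.

In the aS case, $f$ is the static potential of $w^4\delta$, so $|\mathcal S|+|\Delta f|\le C|x|^{-3-\sigma}$. The last term in \eqref{eq:integrated} is then $O(d^{-\sigma})$. The flux of $f$ through each $\partial E_t$ is $4\pi m+O(d^{-\sigma})$, and $\int_0^\infty\chi\le2$. The flux term is therefore at least $-16\pi m-Cd^{-\sigma}$.

Finally, mollify the $C^{1,1}$ surface $\partial\Omega^*$ to obtain smooth sets $E$ whose boundaries converge to it in $C^1\cap W^{2,1}$. Then $\int_{\partial E}fH^+\to\int_{\partial\Omega^*}fH$. Since $\Omega^*$ is outward minimizing, both $|\partial E|$ and $|\partial E^*|$ tend to $|\partial\Omega^*|$. In the limit we obtain \eqref{eq:rough} and \eqref{eq:weighted}. \qed

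\end{document}
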